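\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hh}{\mathfrak{h}}
\title{Integral Chow motives of cubic fourfolds\\ with equivalent Kuznetsov components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Fourier--Mukai partner cubic fourfolds have isomorphic Chow motives with coefficients in $\Z[1/2]$. If one of them admits a decomposition of the diagonal, then so does the other, and the motives are isomorphic over $\Z$. This strengthens a theorem of Fu and Vial. It also solves the problem of finding integral correspondences between partners on every Hassett divisor whose discriminant is not divisible by $4$. The proof uses the theorem of Merkurjev and Suslin on codimension two cycles to control the supports of Fourier--Mukai transforms in $K$-theory, together with Voisin's results on diagonals of cubics.
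\end{abstract}

\tableofcontents

\section{Introduction}

Let $X\subset \mathbb{P}^5$ be a smooth complex cubic fourfold. Its Kuznetsov component is the subcategory
$$\Ku(X)=\langle \mathcal{O}_X,\mathcal{O}_X(1),\mathcal{O}_X(2)\rangle^{\perp}\subset D^b(X).$$
A second smooth cubic fourfold $Y$ is a \emph{Fourier--Mukai partner} of $X$ if there is an equivalence $\Phi:\Ku(X)\to\Ku(Y)$ of Fourier--Mukai type. Such an equivalence induces a Hodge isometry
$$\tau:T(X)\to T(Y)$$
between the transcendental lattices in $H^4(-,\Z)$, see \cite[Proposition 3.4]{Huy17}. Partners need not be isomorphic, and one would like to know how much of their geometry they share. For algebraic cycles, the basic result is due to Fu and Vial.

\begin{theorem}[\cite{FV}]\label{thm-FV}
Fourier--Mukai partner cubic fourfolds have isomorphic Chow motives with rational coefficients, and $\tau$ is induced by a cycle in $\CH^4(X\times Y)_\Q$.
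\end{theorem}

This belongs to a line of work beginning with Orlov \cite{Orl}, who proposed that derived equivalences should preserve rational Chow motives. The case of K3 surfaces is due to Huybrechts \cite{Huy18}, and B\"ulles \cite{Bul} compared the rational motives of a cubic fourfold and an associated K3 surface. The cycle in Theorem \ref{thm-FV} comes from $\ch_4$ of a Fourier--Mukai kernel, so it has denominators. Engel, Hotchkiss, Kemboi, Marquand, Perry, and Schreieder raise the problem of integral correspondences between partners in \cite[Problem 2]{Problems}.

We remove all odd denominators for every pair of partners, and all denominators as soon as one partner has a decomposition of the diagonal (Definition \ref{def-decomposition}). In each case we obtain an isomorphism of Chow motives, which is stronger than a cycle in the right cohomology class. Write $\hh(X)_R$ for the Chow motive of $X$ with coefficients in a ring $R$.

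\begin{theorem}(See Proposition \ref{prop-diagonal} and Theorem \ref{thm-main})\label{thm-intro-main}
Let $X$ and $Y$ be Fourier--Mukai partner cubic fourfolds.
\begin{enumerate}
\item There is an isomorphism $\hh(X)_{\Z[1/2]}\cong\hh(Y)_{\Z[1/2]}$ inducing $\tau$.
\item $X$ admits a decomposition of the diagonal if and only if $Y$ does.
\item If they do, there is an isomorphism $\hh(X)_\Z\cong\hh(Y)_\Z$ inducing $\tau$. In particular, $\tau$ is induced by a cycle in $\CH^4(X\times Y)$.
\end{enumerate}
\end{theorem}

Let $\mathcal{C}_d$ be Hassett's divisor of special cubic fourfolds of discriminant $d$ \cite{Has}. By a theorem of Voisin \cite[Theorem 5.6]{Voi17}, the cubics in $\mathcal{C}_d$ admit a decomposition of the diagonal whenever $4\nmid d$. So part (3) is unconditional on these divisors.

\begin{example}\
\begin{enumerate}
\item A cubic with an associated K3 surface in the sense of Hassett lies on some $\mathcal{C}_d$ with $4\nmid d$. By \cite{Per}, the number of partners of such cubics is unbounded. Hence for every $N$ there are $N$ pairwise non-isomorphic cubic fourfolds with the same integral Chow motive.
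\item A stably rational variety admits a decomposition of the diagonal. Thus every partner of a stably rational cubic $X$ has universally trivial $\CH_0$ and has the same integral Chow motive as $X$.
\end{enumerate}
\end{example}

With integer coefficients, the motive is fine enough to give a converse.

\begin{theorem}(See Theorem \ref{thm-converse})\label{thm-intro-converse}
Suppose $4\nmid d$ and $9\nmid d$, and let $X\in\mathcal{C}_d$ be very general. A smooth cubic fourfold $Y$ is a Fourier--Mukai partner of $X$ if and only if $\hh(X)_\Z\cong\hh(Y)_\Z$.
\end{theorem}

These results fall short of a complete solution of the integrality problem. We do not decide whether $\tau$ is induced by an integral cycle when the partners have no decomposition of the diagonal. Section \ref{subsection-remaining} reduces this case to a question about $2$-torsion in $\CH^3(X\times Y)$.

The proof rests on a statement about supports. For any smooth projective $V$, every class in $K_0(V\times Y)$ is supported in codimension three, up to external products. Its $\ch_3$ is then a leading term, hence an integral cycle. It follows that $\Phi$ carries families of curves on $X$ to integral families of one-cycles on $Y$. A decomposition of the diagonal expresses the middle part of $\hh(X)$ through families of curves over surfaces, as in work of Voisin \cite{Voi17} and Shen \cite{Shen}. Transporting these families gives integral correspondences in both directions. We correct them by products of algebraic classes so that they become inverse in cohomology, and then show that the remaining error in the Chow group is zero.

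\section{Cycles on products with a cubic fourfold}

This section does not involve derived categories. We fix notation in Section \ref{subsection-conventions} and factor the middle projector of a cubic through a surface in Section \ref{subsection-surfaces}. In Section \ref{subsection-small} we use this to describe cycles of small codimension on products.

\subsection{Conventions and basic properties}\label{subsection-conventions}

We work over $\mathbb{C}$. The letters $X,Y$ denote smooth cubic fourfolds, and $R$ is a subring of $\Q$. Other smooth projective varieties are equidimensional but may be disconnected. A cycle $\Gamma\in\CH^*(V\times W)_R$ is viewed as a correspondence from $V$ to $W$, with action $\Gamma_*$ and transpose $\Gamma^t$. The morphisms $\hh(X)_R\to\hh(Y)_R$ are the elements of $\CH^4(X\times Y)_R$.

\begin{definition}
An element of $\CH^*(V\times W)_R$ is \emph{decomposable} if it is an $R$-linear combination of external products $a\times b$. We write $\Gamma\equiv\Gamma'$ if $\Gamma-\Gamma'$ becomes decomposable in $\CH^*(V\times W)_\Q$.
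\end{definition}

Decomposable cycles form a graded ideal for composition, because $\Gamma\circ(a\times b)=a\times\Gamma_*b$ and $(a\times b)\circ\Gamma=\Gamma^t_*a\times b$.

Let $h$, $\ell$, and $o$ be the classes of a hyperplane section, a line, and a point on $X$. Let $A(X)\subset H^4(X,\Z)$ be the lattice of Hodge classes, so that $T(X)=A(X)^\perp$. We use the following known facts.
\begin{enumerate}
\item[(a)] $H^*(X,\Z)$ is torsion-free and vanishes in odd degrees. In degrees $0,2,6,8$ it is generated by $[X],h,\ell,o$, respectively.
\item[(b)] $\CH^1(X)=\Z h$ and $\CH^4(X)=\Z o$. The cycle class map $\CH^2(X)\to A(X)$ is injective by \cite[Theorem 1]{BS} and surjective by \cite[Theorem 18]{Voi07}. We identify these two groups.
\item[(c)] For $V$ smooth and projective, Bloch's map
$$\lambda:\CH^2(V)_{\mathrm{tors}}\to H^3(V,\Q/\Z)$$
commutes with correspondences \cite{Blo}. It is injective by the theorem of Merkurjev and Suslin \cite{MS,CSS}.
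\end{enumerate}

The cycles $o\times X$, $\ell\times h$, $h\times\ell$, and $X\times o$ are orthogonal idempotents in $\CH^4(X\times X)$. Set
$$\pi_X=\Delta_X-o\times X-\ell\times h-h\times\ell-X\times o.$$
This is an idempotent with integer coefficients, and $\pi_X^t=\pi_X$. On cohomology it is the projection onto $H^4$. It kills $\CH^0(X)$ and $\CH^1(X)$ and is the identity on $\CH^2(X)$.

\begin{lemma}\label{lemma-algebraic}\
\begin{enumerate}
\item Suppose $e\in\CH^4(X\times Y)_\Q$ is decomposable and $e=\pi_Y\circ e\circ\pi_X$. Then $e$ lies in $A(X)_\Q\otimes A(Y)_\Q$. In particular, $e=0$ if $e$ acts as zero on $H^4(X,\Q)$.
\item A homomorphism $H^4(X,R)\to H^4(Y,R)$ which kills $T(X)_R$ and has image in $A(Y)_R$ is induced by a cycle in $A(X)_R\otimes A(Y)_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi_Y\circ(a\times b)\circ\pi_X=\pi_{X*}a\times\pi_{Y*}b$, which is zero if $a$ or $b$ has codimension at most one. This gives the first claim in (1), and the second follows from the K\"unneth formula. Since $H^4(X,\Z)$ is unimodular and $A(X)$ is primitive, the intersection form identifies $H^4(X,\Z)/T(X)$ with the dual lattice $A(X)^*$. This gives (2).
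\end{proof}

\subsection{Factoring through a surface}\label{subsection-surfaces}

\begin{definition}\label{def-decomposition}
We say $X$ admits an \emph{$R$-decomposition of the diagonal} if $\Delta_X=X\times o+Z$ in $\CH^4(X\times X)_R$, where $Z$ is supported on $D\times X$ for a closed subset $D\subsetneq X$. When $R=\Z$ we omit $R$. We speak of a \emph{cohomological} decomposition if such an equality holds in $H^8(X\times X,\Z)$ for an integral cycle $Z$ supported on $D\times X$.
\end{definition}

A cubic fourfold receives a dominant rational map of degree two from $\mathbb{P}^4$. Therefore it always admits a $\Z[1/2]$-decomposition of the diagonal. The next lemma is a version of results in \cite{Voi17,Shen}. We include a proof to keep track of the coefficients.

\begin{lemma}\label{lemma-surface}
Suppose $X$ admits an $R$-decomposition of the diagonal. Then there are a smooth projective surface $S$ and cycles $u\in\CH^3(S\times X)_R$ and $v\in\CH^3(X\times S)_R$ such that
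$$\pi_X=u\circ v,\qquad u=\pi_X\circ u,\qquad v=v\circ\pi_X.$$
\end{lemma}

\begin{proof}
Let $Z$ be as in Definition \ref{def-decomposition}. Each component $Z_i$ of $Z$ dominates a subvariety $W_i\subsetneq X$ under the first projection. It therefore lifts birationally to $\widetilde W_i\times X$, where $\widetilde W_i$ is a resolution of $W_i$. Consider the threefold
$$V=\bigsqcup_i \widetilde W_i\times\mathbb{P}^{3-\dim W_i}$$
with its natural morphism $j:V\to X$. Placing each lift over one point of the projective space gives $z\in\CH^3(V\times X)_R$ with $(j\times\mathrm{id})_*z=Z$. In terms of correspondences, $Z=z\circ j^*$ and $Z^t=j_*\circ z^t$.

Since $Z=\Delta_X-X\times o$ and $Z^t=\Delta_X-o\times X$, we have
$$\pi_X=\pi_X\circ Z\circ Z^t\circ\pi_X=\pi_X\circ z\circ(j^*\circ j_*)\circ z^t\circ\pi_X.$$
The middle term $j^*\circ j_*=(j\times j)^*\Delta_X$ is a cycle of dimension two on $V\times V$. Resolving its components, we can write it as $\sum_m n_m\, q_{m*}\circ p_m^*$. Here the $n_m$ are integers and $p_m,q_m:S_m\to V$ are morphisms from smooth projective surfaces. Take $S=\bigsqcup_m S_m$. Let $v$ have components $p_m^*\circ z^t\circ\pi_X$ and let $u$ have components $n_m\,\pi_X\circ z\circ q_{m*}$.
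\end{proof}

\begin{corollary}\label{cor-torsionfree}
If $X$ admits an $R$-decomposition of the diagonal, then the group $\pi_X\circ\CH^4(X\times X)_R\circ\pi_X$ is torsion-free.
\end{corollary}

\begin{proof}
Let $e$ be a torsion element of this group, and set $f=v\circ e\circ u\in\CH^2(S\times S)_R$. Then $f$ is torsion, $e=u\circ f\circ v$, and
$$f=v\circ(u\circ f\circ v)\circ u.$$
The last equation says that $f$ is fixed by a self-correspondence of $S\times S$ which factors through $X\times X$. The action of this correspondence on $H^3(S\times S,\Q/R)$ factors through $H^7(X\times X,\Q/R)$, which is zero by (a). Thus $\lambda(f)=0$. By (c) we get $f=0$, and so $e=0$.
\end{proof}

\subsection{Cycles of small codimension}\label{subsection-small}

The following lemma is proved by the method of Bloch and Srinivas \cite{BS}. It holds with integer coefficients for every cubic fourfold, with no assumption on the diagonal.

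\begin{lemma}\label{lemma-codim2}
Let $V$ be smooth and projective. For $i\le 2$, every element of $\CH^i(V\times Y)$ is decomposable over $\Z$.
\end{lemma}

\begin{proof}
We may assume $V$ is connected. The case $i=0$ is clear, and the case $i=1$ follows from $H^1(Y,\mathcal{O}_Y)=0$.

Let $z\in\CH^2(V\times Y)$. The difference $z-\pi_Y\circ z$ is decomposable, so we may assume $z=\pi_Y\circ z$. The class of $z$ then lies in $H^0(V,\Z)\otimes H^4(Y,\Z)$. It equals the class of $V\times a$, where $a$ is the restriction of $z$ to a fiber over $V$. After subtracting $V\times a$, we may also assume $z$ is homologically trivial. We claim that now $z=0$.

Write $\pi_Y=u\circ v$ as in Lemma \ref{lemma-surface}, with $R=\Q$. The cycle $v\circ z\in\CH^1(V\times S)_\Q$ is homologically trivial. Since $\Pic^0$ of a product is the product of the groups $\Pic^0$, we have
$$v\circ z=\sum_m t_m\times S_m+V\times s,$$
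where the $S_m$ are the components of $S$, and $t_m$ and $s$ are homologically trivial $\Q$-divisors. Hence
$$z=\sum_m t_m\times u_*[S_m]+V\times u_*s\quad\text{in }\CH^2(V\times Y)_\Q.$$
The cycles $u_*[S_m]$ lie in $\pi_{Y*}\CH^1(Y)_\Q=0$. The cycle $u_*s\in\CH^2(Y)_\Q$ is homologically trivial, so it vanishes by (b). Thus $z$ is torsion.

Finally, $\lambda(z)$ is fixed by $\mathrm{id}_V\otimes\pi_Y$. This correspondence acts as zero on $H^3(V\times Y,\Q/\Z)$ by the K\"unneth formula. So $z=0$ by (c).
\end{proof}

Write $F^iK_0$ for the subgroup generated by sheaves supported in codimension at least $i$. The rule $[Z]\mapsto[\mathcal{O}_Z]$ defines a surjection $\CH^i\to F^iK_0/F^{i+1}K_0$, and $\ch(\mathcal{O}_Z)$ equals $[Z]$ plus terms of higher codimension \cite[Examples 15.1.5 and 15.2.16]{Ful}. Chern characters will always take values in rational Chow groups.

\begin{corollary}\label{cor-ch3}
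Let $V$ be smooth and projective. Every class $\kappa\in K_0(V\times Y)$ is the sum of external products and a class in $F^3K_0(V\times Y)$. In particular, there is an integral cycle $w\in\CH^3(V\times Y)$ with $w\equiv\ch_3(\kappa)$.
\end{corollary}

\begin{proof}
We have $\mathcal{O}_{Z\times Z'}=\mathcal{O}_Z\boxtimes\mathcal{O}_{Z'}$. So Lemma \ref{lemma-codim2} shows that $F^i/F^{i+1}$ is generated by external products for $i=0,1,2$, which gives the first statement. The Chern character of an external product is decomposable, and $\ch_3$ of a class in $F^3$ is the image of an integral cycle.
\end{proof}

\begin{lemma}\label{lemma-codim3}
Every element of the group
$$G(X,Y)=\pi_Y\circ\CH^3(X\times Y)\circ\pi_X$$
is killed by a power of $2$. In particular, $z\equiv0$ for every $z\in\CH^i(X\times Y)_\Q$ with $i\le3$.
\end{lemma}

\begin{proof}
Work with coefficients in $R=\Z[1/2]$, and write $\pi_X=u_X\circ v_X$ and $\pi_Y=u_Y\circ v_Y$ as in Lemma \ref{lemma-surface}. An element $z\in G(X,Y)$ is homologically trivial, since $H^6(X\times Y)$ has no component in $H^4\otimes H^4$. Then $v_Y\circ z\circ u_X$ is a homologically trivial divisor class on a product of two surfaces, so it is decomposable. Hence
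$$z=u_Y\circ(v_Y\circ z\circ u_X)\circ v_X$$
is decomposable over $R$. An external product of codimension three has a factor of codimension at most one, and the projectors kill such a factor. Therefore $z=\pi_Y\circ z\circ\pi_X=0$ in $\CH^3(X\times Y)_R$.

For the last statement, use Lemma \ref{lemma-codim2} when $i\le2$. When $i=3$, use the relation $z\equiv\pi_Y\circ z\circ\pi_X$.
\end{proof}

\section{Fourier--Mukai kernels and integral cycles}

We now fix a Fourier--Mukai equivalence $\Phi:\Ku(X)\to\Ku(Y)$. In Section \ref{subsection-rational} we record the rational statement in the form we need. In Section \ref{subsection-integral} we clear denominators and prove Theorem \ref{thm-intro-main}(2).

\subsection{Kernels modulo decomposable cycles}\label{subsection-rational}

By assumption, the composition
$$D^b(X)\to\Ku(X)\xrightarrow{\Phi}\Ku(Y)\subset D^b(Y)$$
has a Fourier--Mukai kernel $P$, where the first arrow is the left adjoint of the inclusion. Adjoints of Fourier--Mukai functors and mutation functors are again Fourier--Mukai functors. So the analogous composition for $\Phi^{-1}$ has a kernel $Q$.

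The convolution $Q\circ P$ is a kernel for the projection onto $\Ku(X)$. This projection also has a kernel obtained from $\mathcal{O}_{\Delta_X}$ by taking cones with external products. The cohomology sheaves of a kernel are determined by its functor \cite[Theorem 1.2]{CS}, so these two kernels have the same class in $K_0$. The same reasoning applies to $P\circ Q$. Thus
\begin{equation}\label{eq-K}
[Q\circ P]=[\mathcal{O}_{\Delta_X}],\qquad[P\circ Q]=[\mathcal{O}_{\Delta_Y}]\qquad\text{modulo external products.}
\end{equation}

The isometry $\tau$ is the restriction to $T(X)$ of the cohomological Fourier--Mukai transform. Multiplication by $h$ kills the transcendental lattices, and $T(X)$ has no nonzero morphism to a Hodge structure of Tate type. So $\tau$ is simply the restriction of $\ch_4(P)_*$. Decomposable cycles kill $T(X)$, and therefore any cycle $\Gamma\equiv\ch_4(P)$ also induces $\tau$.

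\begin{lemma}\label{lemma-GRR}
Let $V,W$ be smooth and projective, and let $\kappa\in K_0(V\times X)$ and $\kappa'\in K_0(X\times W)$. Then $\ch(\kappa'\circ\kappa)\equiv\ch(\kappa')\circ\ch(\kappa)$.
\end{lemma}

\begin{proof}
By Grothendieck--Riemann--Roch,
$$\ch(\kappa'\circ\kappa)=\ch(\kappa')\circ\Delta_*(\mathrm{td}_X)\circ\ch(\kappa).$$
The class $\mathrm{td}_X$ is a polynomial in $h$ with constant term $1$, and $\Delta_*(h^k)$ is the $k$-fold composition of $\Delta_*(h)$. It is therefore enough to show $\Delta_*(h)\equiv0$. Pulling back the diagonal of $\mathbb{P}^5$ to $X\times X$, the excess intersection formula gives
$$3\Delta_*(h)=\sum_{i+j=5}h^i\times h^j.\qedhere$$
\end{proof}

The next statement is the main step in Theorem \ref{thm-FV}. The argument by degrees goes back to \cite{Orl,Huy18,FV}.

\begin{prop}\label{prop-rational}
We have $\ch_4(Q)\circ\ch_4(P)\equiv\pi_X$ and $\ch_4(P)\circ\ch_4(Q)\equiv\pi_Y$.
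\end{prop}

\begin{proof}
By \eqref{eq-K} and Lemma \ref{lemma-GRR}, we have $\ch(Q)\circ\ch(P)\equiv\ch(\mathcal{O}_{\Delta_X})$. In codimension four this reads
$$\sum_i\ch_{8-i}(Q)\circ\ch_i(P)\equiv\Delta_X\equiv\pi_X.$$
Each term with $i\ne4$ has a factor of codimension at most three, so it is decomposable by Lemma \ref{lemma-codim3}. The second relation is proved in the same way.
\end{proof}

\subsection{Clearing denominators}\label{subsection-integral}

In the next proposition, nothing is assumed about the diagonal of $Y$.

\begin{prop}\label{prop-integral}
Suppose $X$ admits an $R$-decomposition of the diagonal. Then there are cycles
$$\Gamma\in\pi_Y\circ\CH^4(X\times Y)_R\circ\pi_X,\qquad\Gamma'\in\pi_X\circ\CH^4(Y\times X)_R\circ\pi_Y$$
with $\Gamma\equiv\ch_4(P)$ and $\Gamma'\equiv\ch_4(Q)$. Moreover, $\Gamma'$ is supported on $D\times X$ for a closed subset $D\subsetneq Y$.
\end{prop}

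\begin{proof}
Take $S,u,v$ as in Lemma \ref{lemma-surface}. Lift $u$ to a class $\tilde u\in F^3K_0(S\times X)_R$, so that $\ch(\tilde u)$ equals $u$ plus terms of higher codimension. By Lemma \ref{lemma-GRR},
$$\ch_3(P\circ\tilde u)\equiv\sum_i\ch_i(P)\circ\ch_{7-i}(\tilde u).$$
The terms with $i\le3$ are decomposable by Lemma \ref{lemma-codim3}, and those with $i\ge5$ are zero. Apply Corollary \ref{cor-ch3} to $P\circ\tilde u\in K_0(S\times Y)_R$. We obtain a cycle
$$u'\in\CH^3(S\times Y)_R\quad\text{with}\quad u'\equiv\ch_4(P)\circ u.$$
In the same way, lift $v$ to $\tilde v\in F^3K_0(X\times S)_R$ and consider $\tilde v\circ Q\in K_0(Y\times S)_R$. This gives a cycle
$$v'\in\CH^3(Y\times S)_R\quad\text{with}\quad v'\equiv v\circ\ch_4(Q).$$

Set $\Gamma=\pi_Y\circ u'\circ v$ and $\Gamma'=u\circ v'\circ\pi_Y$. Since $u\circ v=\pi_X\equiv\Delta_X$ and $\pi_Y\equiv\Delta_Y$, we have $\Gamma\equiv\ch_4(P)$ and $\Gamma'\equiv\ch_4(Q)$. The cycle $v'\circ\pi_Y$ on $Y\times S$ has dimension three, so it does not dominate $Y$. This gives the claim about the support of $\Gamma'$.
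\end{proof}

\begin{prop}\label{prop-diagonal}
If $X$ admits a decomposition of the diagonal, then so does $Y$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop-integral} with $R=\Z$, and set $e=\pi_Y-\Gamma\circ\Gamma'$. Then $e\equiv0$ by Proposition \ref{prop-rational}. By Lemma \ref{lemma-algebraic}(1), the endomorphism $e_*$ of $H^4(Y,\Z)$ kills $T(Y)$ and has image in $A(Y)$. By Lemma \ref{lemma-algebraic}(2), it is induced by some $e_0\in A(Y)\otimes A(Y)$. The classes of $e$ and $e_0$ both lie in $H^4\otimes H^4$, so they are equal. Hence in $H^8(Y\times Y,\Z)$ we have
$$\Delta_Y=Y\times o+\big(o\times Y+\ell\times h+h\times\ell+e_0+\Gamma\circ\Gamma'\big).$$
None of the cycles in parentheses dominates the first factor, so this is a cohomological decomposition of the diagonal. Voisin proves in \cite[Theorem 1.1]{Voi17} that a smooth cubic fourfold with a cohomological decomposition of the diagonal has one in the Chow group. This finishes the proof.
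\end{proof}

\section{Reconstruction of the integral motive}

The cycle $\Gamma$ of Proposition \ref{prop-integral} has the right action on $T(X)$, but so far we have no control over its action on $A(X)$. Section \ref{subsection-lattices} contains the linear algebra needed to correct it. We complete the proof of Theorem \ref{thm-intro-main} in Section \ref{subsection-main} and prove Theorem \ref{thm-intro-converse} in Section \ref{subsection-converse}. Section \ref{subsection-remaining} discusses the case left open.

\subsection{A lemma on lattices}\label{subsection-lattices}

Over $\Z$, the following is a special case of the classification of generating tuples of finite abelian groups by Diaconis and Graham \cite{DG}.

\begin{lemma}\label{lemma-lattice}
Let $R$ be $\Z$ or $\Z[1/2]$, and let $q,q':R^\rho\to D$ be surjections onto a finite module, with $\rho\geq1$. Suppose that every $m\in R$ with $\ker q\subset mR^\rho$ divides $3$. Then $q'=q\circ g$ for some $g\in\mathrm{GL}_\rho(R)$.
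\end{lemma}

\begin{proof}
Choose a basis in which $\ker q=\bigoplus_i d_iR$ with $d_1\mid\dots\mid d_\rho$, and set $N=d_\rho$. By hypothesis we may take $d_1\in\{1,3\}$.

The ring $R/N$ is a product of local Artinian rings. Over such a ring, a surjection from a finite free module is the direct sum of a projective cover and a zero map. Uniqueness of projective covers gives $\bar g\in\mathrm{GL}_\rho(R/N)$ with $q'=q\circ\bar g$.

The units of $R/d_1$ are $\pm1$. We can therefore choose a sign so that $c=\pm(\det\bar g)^{-1}$ is congruent to $1$ modulo $d_1$. Then $q\circ\operatorname{diag}(c,1,\dots,1)=q$. Replacing $\bar g$ by $\operatorname{diag}(c,1,\dots,1)\,\bar g$, we may assume $\det\bar g=\pm1$. Such a matrix lifts to $\mathrm{GL}_\rho(R)$, because $\mathrm{SL}_\rho(R/N)$ is generated by elementary matrices.
\end{proof}

\subsection{The isomorphism of motives}\label{subsection-main}

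\begin{theorem}\label{thm-main}
Let $\Phi:\Ku(X)\to\Ku(Y)$ be a Fourier--Mukai equivalence. Let $R=\Z[1/2]$, or let $R=\Z$ and assume $X$ admits a decomposition of the diagonal. Then there is an isomorphism $\hh(X)_R\cong\hh(Y)_R$ which induces $\tau$ on transcendental lattices.
\end{theorem}

\begin{proof}
Both $X$ and $Y$ admit $R$-decompositions of the diagonal. For $R=\Z[1/2]$ this always holds, and for $R=\Z$ it follows from Proposition \ref{prop-diagonal}.

Take $\Gamma$ and $\Gamma'$ from Proposition \ref{prop-integral}. By Proposition \ref{prop-rational},
\begin{equation}\label{eq-inverse}
\Gamma'\circ\Gamma\equiv\pi_X,\qquad\Gamma\circ\Gamma'\equiv\pi_Y.
\end{equation}
We may add to $\Gamma$ any element of $A(X)_R\otimes A(Y)_R$, and similarly for $\Gamma'$. This changes neither \eqref{eq-inverse} nor the action on transcendental lattices.

\emph{We first make $\Gamma_*$ an isomorphism on $H^4(-,R)$.} Set
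$$D_X=H^4(X,R)/(A(X)_R\oplus T(X)_R)=A(X)_R^*/A(X)_R,$$
and let $q_X:A(X)_R^*\to D_X$ be the quotient map. Define $D_Y$ and $q_Y$ in the same way. The maps $\Gamma_*$ and $\Gamma'_*$ are morphisms of Hodge structures, so they preserve algebraic and transcendental parts. By \eqref{eq-inverse} and Lemma \ref{lemma-algebraic}(1), their compositions differ from the identity by maps which kill the transcendental part and land in the algebraic part. Hence they induce mutually inverse isomorphisms
$$T(X)_R\cong T(Y)_R\qquad\text{and}\qquad D_X\cong D_Y.$$
In particular, $A(X)$ and $A(Y)$ have the same rank.

Let $g_0:A(X)_R^*\to A(Y)_R^*$ be the map induced by $\Gamma_*$ on $H^4/T$. Then $q_Y\circ g_0$ is surjective, being the composition of $q_X$ with the isomorphism $D_X\cong D_Y$. If $A(Y)_R\subset mA(Y)_R^*$, then $m$ divides $h^2\cdot h^2=3$. So Lemma \ref{lemma-lattice} gives an isomorphism
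$$g_1:A(X)_R^*\to A(Y)_R^*\quad\text{with}\quad q_Y\circ g_1=q_Y\circ g_0.$$
The difference $g_1-g_0$ is a map $H^4(X,R)/T(X)_R\to A(Y)_R$. By Lemma \ref{lemma-algebraic}(2) it comes from $A(X)_R\otimes A(Y)_R$, and we add this cycle to $\Gamma$. Now $\Gamma_*$ is an isomorphism on $T$ and on $H^4/T$, hence on $H^4$.

\emph{Next we make $\Gamma'_*$ its inverse.} The difference $(\Gamma_*)^{-1}-\Gamma'_*$ is a morphism of Hodge structures which kills $T(Y)_R$. The quotient $H^4(Y,R)/T(Y)_R$ is of type $(2,2)$, so the image lies in $A(X)_R$. By Lemma \ref{lemma-algebraic}(2), we can add a cycle in $A(Y)_R\otimes A(X)_R$ to $\Gamma'$ to arrange $\Gamma'_*=(\Gamma_*)^{-1}$.

\emph{Finally, we pass from cohomology to the Chow group.} The cycle $e=\Gamma'\circ\Gamma-\pi_X$ satisfies $e=\pi_X\circ e\circ\pi_X$ and $e\equiv0$, and it acts as zero on $H^4$. By Lemma \ref{lemma-algebraic}(1) it vanishes with rational coefficients. So it is torsion, and Corollary \ref{cor-torsionfree} gives $e=0$. The same argument on $Y$ gives $\Gamma\circ\Gamma'=\pi_Y$. It follows that
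$$\Gamma+o_X\times Y+\ell_X\times h_Y+h_X\times\ell_Y+X\times o_Y$$
is an isomorphism $\hh(X)_R\to\hh(Y)_R$, with inverse given by the analogous expression for $\Gamma'$. It induces $\tau$ because $\Gamma\equiv\ch_4(P)$.
\end{proof}

\subsection{Recovering the Kuznetsov component from the motive}\label{subsection-converse}

Addington and Thomas \cite{AT} attach to $X$ a Mukai lattice $\widetilde H(X)$. It is an even unimodular lattice of signature $(4,20)$ carrying a Hodge structure of K3 type. Its transcendental lattice is $T(X)$, with a Tate twist and with the sign of the form reversed. Huybrechts proves that for $X\in\mathcal{C}_d$ very general, a smooth cubic fourfold $Y$ is a Fourier--Mukai partner of $X$ if and only if $\widetilde H(X)$ and $\widetilde H(Y)$ are Hodge isometric \cite[Theorem 1.5]{Huy17}. The rescaling step below follows Efimov's argument for K3 surfaces \cite{Efi}.

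\begin{theorem}\label{thm-converse}
Suppose $4\nmid d$ and $9\nmid d$, and let $X\in\mathcal{C}_d$ be very general. For a smooth cubic fourfold $Y$, the following are equivalent.
\begin{enumerate}
\item $Y$ is a Fourier--Mukai partner of $X$.
\item $\hh(X)_\Z\cong\hh(Y)_\Z$.
\item $H^4(X,\Z)\cong H^4(Y,\Z)$ as Hodge structures, without regard to the intersection forms.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $4\nmid d$, the cubic $X$ admits a decomposition of the diagonal by \cite[Theorem 5.6]{Voi17}. So (1) implies (2) by Theorem \ref{thm-main}. Taking cohomology shows that (2) implies (3).

Assume (3). As $X$ is very general, $A(X)$ has rank $2$ and discriminant $d$, the lattice $T(X)$ has rank $21$, and every Hodge endomorphism of $T(X)_\Q$ is a rational scalar. The subgroups $A$ and $T$ of $H^4$ are determined by the Hodge structure alone. We therefore get a Hodge isomorphism $\varphi:T(X)\to T(Y)$, and both groups $H^4/(A\oplus T)$ have order $d$. Hence $T(X)$ and $T(Y)$ both have discriminant $d$. The pullback under $\varphi$ of the intersection form is a polarization of $T(X)$, so it is $c$ times the given form for some rational $c>0$. Comparing discriminants gives $c^{21}=1$. Thus $\varphi$ is an isometry.

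The discriminant group of $A(X)$ is cyclic. Indeed, otherwise all entries of its Gram matrix would have a common prime factor. That prime would be $3$, since $h^2\cdot h^2=3$, and we would have $9\mid d$. So $T(X)$ also has cyclic discriminant group. Its complement in $\widetilde H(X)$ is indefinite of rank $3$. By \cite[Theorem 1.14.4]{Nik}, these two conditions make its primitive embedding into the Mukai lattice unique up to isometry. Therefore $\varphi$ extends to a Hodge isometry $\widetilde H(X)\cong\widetilde H(Y)$, and Huybrechts' theorem gives (1).
\end{proof}

\subsection{Partners with no decomposition of the diagonal}\label{subsection-remaining}

For arbitrary partners, the support argument of Corollary \ref{cor-ch3} meets a single obstruction. It lies in the $2$-primary torsion group $G(X,Y)$ of Lemma \ref{lemma-codim3}.

\begin{prop}
Let $X$ and $Y$ be Fourier--Mukai partners. If $\CH^3(X\times Y)$ has no $2$-torsion, then $\tau$ is induced by a cycle in $\CH^4(X\times Y)$.
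\end{prop}

\begin{proof}
By Lemma \ref{lemma-codim3} we have $G(X,Y)=0$, so every element of $\CH^3(X\times Y)$ is decomposable over $\Z$. The proof of Corollary \ref{cor-ch3} then goes one step further: $[P]$ is the sum of external products and a class in $F^4K_0(X\times Y)$. The leading term of that class is an integral cycle $\Gamma\equiv\ch_4(P)$.
\end{proof}

\begin{question}
Is $\CH^3(X\times Y)$ torsion-free for all smooth cubic fourfolds $X$ and $Y$?
\end{question}

\end{document}
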